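\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assume}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Undecidability of Boundedness and Attraction for Polynomial Systems in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the long-time behavior of polynomial differential equations is algorithmically unpredictable already in $\Real^3$. There is a single polynomial vector field on $\Real^3$, with integer coefficients, for which no algorithm decides whether the solution through a given rational point is bounded. For fields of a fixed degree on $\Real^3$, no algorithm decides whether a hyperbolic sink attracts almost every solution, whether there is a periodic orbit, or whether all solutions are bounded. The same holds for attraction in Milnor's sense, Lyapunov stability and asymptotic stability of the unit circle. Earlier undecidability theorems required either a higher dimension or a non-polynomial right-hand side. As a consequence, no effective Lyapunov-like test for weak attraction of invariant sets, or for almost global stability, can be complete in dimension three.
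\end{abstract}

\section{Introduction}

Much of nonlinear control theory rests on tests that predict the fate of solutions from the right-hand side of the equations alone. Lyapunov functions, density functions and forward invariant sets all provide such tests. One may hope that, for simple enough equations, some refinement of them is both complete and effective. Systems of three polynomial equations form the first class that lies beyond Poincar\'e--Bendixson theory. We show that the hope fails in this class.

\subsection{Notation and basic notions}

A solution is \emph{bounded} if it is defined and bounded on $[0,\infty)$. A closed invariant set is a \emph{weak attractor} if the solutions converging to it start from a set of positive Lebesgue measure \cite{Milnor}. An equilibrium is \emph{almost globally stable} if it is asymptotically stable and attracts almost every solution.

A set of integers is \emph{recursively enumerable} if some algorithm lists its elements. There are such sets for which no algorithm decides membership, and their complements are not recursively enumerable. The symbol $O(\cdot)$ refers to $s\to\infty$. It is uniform in all angles and in the parameter $\theta\in[-1,1]$.

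\subsection{Motivating Examples}

\begin{example}\normalfont
For $\dot x=-x+\lambda$, $\dot\lambda=-\gamma|x|^3$, $\gamma>0$, one algebraic inequality shows that the sets $\{px^2\le\lambda\le c\}$ are forward invariant for $p>0$ and small $c>0$. It follows that the unstable origin is a weak attractor \cite{GTSN}. No equation has to be solved.
\end{example}

\begin{example}\label{ex:store}\normalfont
Let $n$ be an integer, let $M$ be a large even integer, and put $s=\sqrt{M^2+n}$. Then $s-M\approx n/(2M)$, and so $\frac2\pi s\sin\pi s\approx n$. Conversely, if $s$ and $s^2$ are both very close to integers, then $\frac2\pi s\sin\pi s$ is close to an integer. By repeated squaring, one real number can store any fixed number of integers. A scalar equation built from $s,\ \sin\pi s,\ \sin\pi s^2,\ \sin \pi s^4,\dots$ can therefore search for solutions of a Diophantine equation. Such an equation is not polynomial, and the usual way of making it polynomial costs two new variables for each sine.
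\end{example}

\subsection{Class of Systems}

We consider
\begin{equation}\label{eq:sys}
\dot x=F(x),\qquad x=(x_1,x_2,x_3)\in\Real^3,
\end{equation}
where $F$ is polynomial with integer coefficients. By a \emph{family} we mean a sequence $F_e=F^{(0)}+eF^{(1)}+e^2F^{(2)}$, $e=1,2,\dots$, built from three fixed fields of this kind. In particular, the degree is bounded in a family.

\subsection{Limits of Lyapunov's idea in three dimensions}

Gorban, Tyukin, Steur and Nijmeijer \cite{GTSN} posed two questions for a class of systems with unstable invariant sets. Stated for general invariant sets, they are:
\begin{enumerate}
\item Can one tell, without solving the system, whether a given invariant set is an attractor in a suitable sense, such as Milnor's?
\item Can one tell whether the solution through a given point is bounded?
\end{enumerate}
Sufficient conditions are given in \cite{GTSN,GTN}, and for almost global attraction in \cite{Rantzer}. Arnold \cite{Arnold} had asked whether algorithms exist for the stability of an equilibrium of a polynomial field, and for the existence of a limit cycle in the plane.

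Negative answers are known in higher dimensions. Polynomial systems with enough variables simulate Turing machines \cite{GCB}. Korda \cite{Korda} recently proved that Lyapunov stability of an equilibrium is undecidable, and reports five as the least dimension he could reach. Shevchenko, Liu and Liu \cite{SLL} treat global asymptotic stability of homogeneous fields in large dimension. In dimension three, undecidability is known for smooth and for piecewise constant fields \cite{Moore,AMP,CMPP}. Those constructions assemble the field from local pieces, which cannot be done with polynomials. We know of no earlier undecidability theorem for (\ref{eq:sys}).

We answer both questions negatively for (\ref{eq:sys}). Theorem \ref{thm:point} concerns boundedness of one solution of one fixed system. Theorem \ref{thm:circle} concerns attraction and stability of an invariant circle, and boundedness of all solutions. Theorem \ref{thm:sink} concerns almost global stability of an equilibrium and the existence of periodic orbits.

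The main idea is to compute all the sines of Example \ref{ex:store} with a single angle, one after another. We foliate space by tori $s=\mathrm{const}$. While a solution travels around the axis, narrow pulses turn its meridional angle through polynomials in $s$. Further pulses read the cosine of this angle and displace the solution slightly. Pulses whose width is a negative power of $s$ can be given by rational functions. The return map then follows a prescribed oscillating planar field, to which the method of forward invariant sets applies.

Reducing Hilbert's tenth problem to an inequality in one real variable goes back to Richardson \cite{Richardson}; see also \cite{Laczkovich}. Those reductions use sines of sines. Lemma \ref{lem:arith} avoids such nesting, and this is what allows $s$ to remain almost constant. The use of a clock to run operations in turn is due to Branicky \cite{Branicky}.

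Section \ref{sec:form} introduces the objects used in the construction. Section \ref{sec:main} contains the main results, and Section \ref{sec:ex} gives two consequences. Section \ref{sec:concl} concludes. The arithmetical lemma is proved in the Appendix.

\section{Problem Formulation}\label{sec:form}

Fix a recursively enumerable set $\E$ of positive integers. We want to translate the statement $e\in\E$ into properties of (\ref{eq:sys}). By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, there is $D\in\Int[n_0,\dots,n_m]$, of degree $d\ge1$, such that for every integer $e$
\[
e\in\E\iff D(e,n_1,\dots,n_m)=0\ \text{ for some }n_1,\dots,n_m\in\Int .
\]

\paragraph{The test function.} For $s>0$ and $0\le j\le m+1$ put
\[
\sigma_j=s^{2^j},\qquad \xi_j(s)=\frac2\pi\,\sigma_j\sin\pi\sigma_j,\qquad
Q(s)=D(\xi_0,\dots,\xi_m)^2+\frac1s\sum_{j=0}^{m+1}\xi_j^{2d}.
\]

\begin{lem}[Arithmetical test]\label{lem:arith}
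(a) For all large $s$, the inequality $Q(s)\le1/2$ implies that $|\xi_0(s)-e|\le1/100$ for some $e\in\E$.

(b) For each $e\in\E$ there are $s_i^*\to\infty$ with $Q(s_i^*)\to0$ and $\xi_0(s_i^*)\to e$.
\end{lem}

Define
\[
G(s,\theta)=\pi^{2d}\big[\theta^2\big(Q(s)-\tfrac14\big)+(\theta\xi_0(s)-1)^2\big].
\]
For $\theta\ne0$ this equals $\pi^{2d}\theta^2[Q+(\xi_0-1/\theta)^2-\frac14]$. It has three properties.
\begin{itemize}
\item[(G1)] If $e\notin\E$, then $G(s,1/e)\ge1/(4e^2)$ for all $s$ above a threshold independent of $e$.
\item[(G2)] If $e\in\E$, then $G(s_i^*,\theta)\le-\theta^2/5$ for all large $i$ and all $\theta$ with $|1/\theta-e|\le1/10$.
\item[(G3)] $G(s,\theta)\ge0$ if $s-\frac12$ is a large integer.
\end{itemize}
The first two follow from Lemma \ref{lem:arith}. For the third, note that $Q\ge\xi_0^2/s\ge1$ at such points. Fix an integer $b\ge3$ such that $|G|$, $|\pd_sG|$, $|\pd_\theta G|$ are at most $s^{b-1}$ for large $s$ and $|\theta|\le1$. Put $N=2b+2$.

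Let $\mathcal P=\Rat[s,s^{-1}]$. Let $\mathcal T$ be the set of finite sums of terms $c\,q(s)\cos\pi p(s)$ with $p,q\in\mathcal P$ and $c\in\Rat[\pi,\theta]$. Let $\mathcal W$ be the set of finite sums of elements of $\mathcal P$ and of terms
\[
c\,q(s)\cos(k\varphi+\pi p(s)),\qquad k=1,2,\dots,
\]
with $c,p,q$ as before. Since $\sin\pi p=\cos\pi(p-\frac12)$, the set $\mathcal T$ is a ring containing $\pi\xi_j$ and $G$. If $T\in\mathcal T$ and $k\ge1$, then $T\cos k\varphi$ and $T\sin k\varphi$ belong to $\mathcal W$.

\paragraph{The pulse system.} We consider $\pi$-periodic equations in an independent variable $\alpha$:
\begin{equation}\label{eq:pulse}
\begin{split}
\frac{ds}{d\alpha}&=f:=\eta\sum_{j=1}^JA_j(s,\varphi)K_{2j},\\
\frac{d\varphi}{d\alpha}&=g:=\sum_{j=0}^J\big(p_{j+1}(s)-p_j(s)\big)K_{2j+1}+\eta\sum_{j=1}^JB_j(s,\varphi)K_{2j}.
\end{split}
\end{equation}
Here $p_0=p_{J+1}=0$, $\eta=s^{-L}$, and
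\[
K_\nu(\alpha,s)=\frac{\eta}{\eta^2\cos^2\alpha+(\sin\alpha-\nu\cos\alpha)^2}.
\]
In the variable $\tau=\tan\alpha$ we have $K_\nu\,d\alpha=\eta\,d\tau/(\eta^2+(\tau-\nu)^2)$. Thus $K_\nu$ is a pulse of mass $\pi$ and width $\eta$, located at $\tau=\nu$.

\begin{assume}\label{as:growth}
The functions $p_j,A_j,B_j$ are smooth for $s\ge S$, and $A_j,B_j$ are $2\pi$-periodic in $\varphi$. For an integer $a\ge1$, the functions $p_j,p_j',p_j'',A_j,B_j$ and the first partial derivatives of $A_j,B_j$ are bounded in modulus by $s^a$ for $s\ge S$. Finally, $L=4a+N+1$.
\end{assume}

A \emph{half-turn} is an interval $[n\pi-\frac\pi2,\,n\pi+\frac\pi2]$. We write $w_n=(s_n,\varphi_n)$ and $w_{n+1}$ for the values of a solution at its ends, with $\varphi$ treated as a real variable.

\paragraph{Passage to $\Real^3$.} Let $\mathcal A$ be the $x_3$-axis and let $\Gamma$ be the unit circle in the plane $x_3=0$. Put
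\[
\rho^2=x_1^2+x_2^2,\qquad \alpha=\arg(x_1+\mathrm ix_2),\qquad u=\rho^2-\rho^{-2},\qquad v=x_3,
\]
\[
R=u^2+v^2,\qquad \varphi=2\arg(u+\mathrm iv).
\]
Then $(u,v,\alpha)$ identifies $\Real^3\setminus\mathcal A$ with $\Real^2\times S^1$. We have $\Gamma=\{R=0\}$, and the sets $\{R\le c\}$ are compact. Write $\pd_i=\pd/\pd x_i$. The following expressions are all rational in $x$:
\[
\pd_\alpha=x_1\pd_2-x_2\pd_1,\qquad \pd_u=\frac{x_1\pd_1+x_2\pd_2}{2(\rho^2+\rho^{-2})},\qquad \pd_v=\pd_3,
\]
\[
\pd_R=\frac{u\pd_u+v\pd_v}{2R},\qquad \pd_\varphi=\frac{u\pd_v-v\pd_u}{2},\qquad
\cos\varphi=\frac{u^2-v^2}{R},\qquad \sin\varphi=\frac{2uv}{R}.
\]
Moreover, $K_\nu=\eta\rho^2/(\eta^2x_1^2+(x_2-\nu x_1)^2)$.

Suppose that $p_j\in\mathcal P$ and $A_j,B_j\in\mathcal P[\theta,\cos\varphi,\sin\varphi]$. Set either $s=R$ or $s=1/R$. Then $\pd_\alpha+f\pd_s+g\pd_\varphi$ is a rational vector field over $\Rat$. Its denominators are independent of $\theta$ and positive off $\mathcal A\cup\Gamma$. Multiply it by these denominators, by $\rho^6R$, and by a suitable positive integer. The result is a polynomial field with integer coefficients, which we call the \emph{polynomial form} of (\ref{eq:pulse}). It vanishes on $\mathcal A\cup\Gamma$. Elsewhere its oriented orbits are those of (\ref{eq:pulse}).

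In our applications the degree in $\theta$ is at most two. Setting $\theta=1/e$ and multiplying by $e^2$ therefore gives a family.

\section{Main Results}\label{sec:main}

Section \ref{sub:inv} computes the return map of (\ref{eq:pulse}) and derives conditions of forward invariance. Sections \ref{sub:point}--\ref{sub:sink} apply them to prove the three theorems. When $\E$ is undecidable, so is each property that these theorems relate to $\E$.

\subsection{Forward Invariance}\label{sub:inv}

Associate with (\ref{eq:pulse}) the functions
\[
U=\sum_{j=1}^JA_j(s,\varphi+\pi p_j),\qquad
V=\sum_{j=1}^J\big[B_j(s,\varphi+\pi p_j)-\pi p_j'A_j(s,\varphi+\pi p_j)\big].
\]

\begin{lem}[Return map]\label{lem:return}
Let Assumption \ref{as:growth} hold with $S\ge S_*$, where $S_*$ depends only on $J,a,N$. Add to the two equations (\ref{eq:pulse}) continuous perturbations $r_1,r_2$. Consider a solution along which $s\ge S$ and $|r_1|,|r_2|\le s^{-2L}$. Then:
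\begin{itemize}
\item[(a)] within one half-turn, $s$ varies by less than $1$;
\item[(b)] over a complete half-turn, $|w_{n+1}-w_n|\le s_n^{-N}$ and
\[
w_{n+1}-w_n=\pi s_n^{-L}\big((U,V)(w_n)+\varepsilon_n\big),\qquad|\varepsilon_n|\le s_n^{-N}.
\]
\end{itemize}
\end{lem}

By (a), solutions extend over each half-turn, in both directions, unless they leave the region where the hypotheses hold. The mechanism behind (b) is that the odd pulses turn $\varphi$, so that the $j$th even pulse finds it at $\varphi_n+\pi p_j(s_n)$.

\medskip\noindent
{\it Proof of Lemma \ref{lem:return}.} Take $n=0$. All constants below depend only on $J,a,N$.

{\it Part 1.} Differentiation gives $|\pd_s\log K_\nu|\le L/s$. Let $\bar s$ be any value of $s$ on the solution. As long as $|s-\bar s|\le1$,
\begin{equation}\label{eq:freeze}
s^{-L}K_\nu(\alpha,s)=\bar s^{-L}K_\nu(\alpha,\bar s)\big(1+O(|s-\bar s|/\bar s)\big).
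\end{equation}
Since $K_\nu(\cdot,\bar s)$ has mass $\pi$, the first equation yields $s-\bar s=O(\bar s^{\,a-L})$. This is small, so the restriction $|s-\bar s|\le1$ is never violated. This proves (a). From now on $\bar s=s_0$.

{\it Part 2.} Put
\[
\Theta_\nu=\frac\pi2+\arctan\frac{\tau-\nu}{\eta},\qquad
\Omega(\alpha,s)=\sum_{j=0}^J(p_{j+1}-p_j)\Theta_{2j+1}.
\]
Then $\pd_\alpha\Theta_\nu=K_\nu$, and $\Theta_\nu$ increases from $0$ to $\pi$. Because $p_0=p_{J+1}=0$, the function $\Omega$ vanishes at $\alpha=\pm\pi/2$. Also,
\[
|\pd_s\Theta_\nu|\le\frac Ls\min\Big\{\frac12,\frac{\eta}{|\tau-\nu|}\Big\},
\]
so $\pd_s\Omega=O(s^a)$. The variable $\psi=\varphi-\Omega(\alpha,s)$ agrees with $\varphi$ at both ends of the half-turn. It satisfies
\begin{equation}\label{eq:psi}
\frac{d\psi}{d\alpha}=\eta\sum_{j=1}^J(B_j-A_j\,\pd_s\Omega)K_{2j}+r_2-r_1\,\pd_s\Omega .
\end{equation}
Hence $\psi-\varphi_0=O(s_0^{2a-L})$ throughout. Together with Part 1, this gives the bound on $|w_1-w_0|$.

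{\it Part 3.} On the interval $I_j=\{|\tau-2j|\le1/2\}$ we have $\Theta_{2i+1}=\pi+O(\eta)$ for $i<j$ and $\Theta_{2i+1}=O(\eta)$ for $i\ge j$. Also $\pd_s\Theta_{2i+1}=O(\eta)$ there. Therefore, on $I_j$,
\[
\Omega=\pi p_j(s)+O(s^{a-L}),\qquad \pd_s\Omega=\pi p_j'(s)+O(s^{a-L}).
\]
By Parts 1 and 2, along the solution on $I_j$,
\[
\varphi=\varphi_0+\pi p_j(s_0)+O(s_0^{2a-L}),\qquad \pd_s\Omega=\pi p_j'(s_0)+O(s_0^{2a-L}).
\]
Thus $A_j$ and $B_j-A_j\pd_s\Omega$ differ on $I_j$ from the $j$th terms of $U(w_0)$ and $V(w_0)$ by $O(s_0^{4a-L})$. Outside $I_j$ these two functions are $O(s_0^{2a})$, and $K_{2j}(\cdot,s_0)$ has mass $O(s_0^{-L})$ there. The perturbations contribute $O(s_0^{a-2L})$.

Now integrate the equation for $s$ and equation (\ref{eq:psi}), using (\ref{eq:freeze}). We obtain (b) with $\varepsilon_0=O(s_0^{4a-L})=O(s_0^{-N-1})$. $\square$

\begin{lem}[Realization]\label{lem:real}
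For any $W=(W_1,W_2)\in\mathcal W^2$ there are $J$, $p_j\in\mathcal P$ and $A_j,B_j\in\mathcal P[\theta,\cos\varphi,\sin\varphi]$ such that
\[
(U,V)=W+O(s^{-N}).
\]
The degree in $\theta$ does not exceed that of $W$. Assumption \ref{as:growth} holds for suitable $a$ and all large $S$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:real}.} We first remove $\pi$ from the coefficients $c$. We have $s^h\sin(\pi s^{-h})=\pi+O(s^{-2h})$. Replace each factor $\pi$ in $c$ by this function, with $h$ large, and expand products of trigonometric functions into sums. Any element of $\mathcal W$ then becomes, up to $O(s^{-N})$, a sum of terms $q\cos(k\varphi+\pi p)$ with $q\in\mathcal P[\theta]$ and $p\in\mathcal P$. In each term either $k\ge1$, or $k=0$ and $p=0$.

Do this for $W_1$. For each resulting term introduce an index $j$ with
\[
A_j=q\cos k\varphi,\qquad B_j=0,\qquad p_j=p/k,
\]
taking $p_j=0$ if $k=0$. These indices give $U=W_1+O(s^{-N})$. Their contribution $V_0$ to $V$ belongs to $\mathcal W$, because $p_j'=0$ when $k=0$.

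Next expand $W_2-V_0$ in the same way. For each term introduce a further index with $A_j=0$, $B_j=q\cos k\varphi$, and $p_j$ as above. These indices leave $U$ unchanged and give $V=W_2+O(s^{-N})$. All the data and their derivatives grow at most polynomially, so Assumption \ref{as:growth} can be met. $\square$

\medskip
The next lemma is a discrete form of the tangency condition of Nagumo \cite{Nagumo}.

\begin{lem}[Forward invariance]\label{lem:inv}
In the setting of Lemma \ref{lem:return}, suppose that $(U,V)=W+O(s^{-N})$ and that the first derivatives of $W$ are $O(s^b)$. Then
\begin{equation}\label{eq:step}
w_{n+1}-w_n=\pi s_n^{-L}\big(W(w)+O(s_n^{-b-2})\big)\quad\text{whenever }|w-w_n|\le s_n^{-N}.
\end{equation}
For large $s_n$ this has two consequences.
\begin{itemize}
\item[(a)] If a component of $W$ has modulus at least $s^{-b-1}$ at such a point $w$, then the same component of $w_{n+1}-w_n$ is nonzero and has the same sign.
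\item[(b)] Let $\mathcal D=\{h_1\le0,\dots,h_k\le0\}$, where the $h_i$ are smooth. Suppose that $|\nabla h_i|\le2$ and $\nabla h_i\cdot W\le-s^{-b-1}$ on $\mathcal D\cap\{h_i=0\}$. Then $w_n\in\mathcal D$ implies $w_{n+1}\in\mathcal D$.
\end{itemize}
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:inv}.} Since $W(w)-W(w_n)=O(s_n^{b-N})$ and $b-N=-b-2$, Lemma \ref{lem:return} gives (\ref{eq:step}). Part (a) follows at once. For (b), follow the segment from $w_n$ to $w_{n+1}$. At any of its points in $\mathcal D\cap\{h_i=0\}$, the derivative of $h_i$ along the segment is negative, by (\ref{eq:step}). So the segment cannot leave $\mathcal D$. $\square$

\subsection{Boundedness of a given solution}\label{sub:point}

\begin{thm}[One solution]\label{thm:point}
There are a polynomial vector field $F$ on $\Real^3$ with integer coefficients and a computable sequence of points $P_e\in\Rat^3$ such that the solution of (\ref{eq:sys}) through $P_e$ is bounded if and only if $e\in\E$. The same equivalence holds for all initial points in some neighborhood of $P_e$.
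\end{thm}

In the proof, the angle $\varphi$ remembers $e$ through $1/\sin\varphi\approx e$. The variable $s$ increases until it meets a number that stores a solution of $D(e,\cdot)=0$.

\medskip\noindent
{\it Proof of Theorem \ref{thm:point}.} Replacing $\E$ by $\E+3$ throughout, we need only treat $e\ge4$. Put
\[
W_1=\cos3\varphi\;G(s,\sin\varphi),\qquad
W_2=-\pi s^{-3}\cos3\varphi\,\big(\xi_0(s)\sin\varphi-1\big).
\]
The factor $\cos3\varphi$ removes the harmonic of order zero, so $W\in\mathcal W^2$. Realize $W$ by Lemma \ref{lem:real}, and let $F$ be the polynomial form with $s=R$.

Let $C_0$ be a large integer, independent of $e$. The constants $C,C'$ below depend on neither $e$ nor $C_0$. Put $\chi=1/\sin\varphi-e$ and
\[
\Sigma=\{s\ge C_0e^4,\ 0<\varphi<\tfrac\pi2,\ |\chi|\le\tfrac1{10}\},\qquad
Z=\{s: Q(s)+(\xi_0(s)-e)^2\le\tfrac12\}.
\]
On $\Sigma$ we have $\cos3\varphi\ge1/2$. We start on the half-plane $\alpha=-\pi/2$, in the set
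\[
C_0e^4+\tfrac14<s_0<C_0e^4+\tfrac34,\qquad u>v>0,\qquad |\chi_0|<\tfrac1{100}.
\]
This set is nonempty, relatively open, and defined by rational inequalities. Let $P_e$ be its first rational point in a fixed enumeration. Since $|\xi_0(s_0)|\ge s_0/3>e+1$, we have $s_0\notin Z$.

{\it Part 1. One step.} Let $w_n\in\Sigma$. If $s\notin Z$ and $|\chi|\le1/10$, the triangle inequality in the plane gives
\[
Q+(\xi_0-e-\chi)^2-\tfrac14\ge\big(\tfrac1{\sqrt2}-\tfrac1{10}\big)^2-\tfrac14>\tfrac1{10}.
\]
Hence $W_1\ge1/(22e^2)$ at such points. Lemma \ref{lem:inv}(a) now shows:
\begin{equation}\label{eq:back}
\text{if }s_{n+1}\le s_n,\text{ then }[s_{n+1},s_n]\subset Z.
\end{equation}

Suppose that $s_n\notin Z$. By (\ref{eq:step}) and $W_2=O(s^{-2})$,
\begin{equation}\label{eq:advance}
s_{n+1}-s_n\ge\frac{s_n^{-L}}{8e^2},\qquad|\varphi_{n+1}-\varphi_n|\le Cs_n^{-L-2}.
\end{equation}
As $|d\chi/d\varphi|\le2e^2$ near $\Sigma$, it follows that
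\begin{equation}\label{eq:drift}
|\chi_{n+1}-\chi_n|\le C'e^4\Big(\frac1{s_n}-\frac1{s_{n+1}}\Big).
\end{equation}

Suppose instead that $s_n\in Z$. Lemma \ref{lem:arith}(a) shows that $e\in\E$ and $|\xi_0(s_n)-e|\le1/100$. Write
\[
W_2=\pi s^{-3}\cos3\varphi\,\sin\varphi\,\big(\chi-(\xi_0-e)\big).
\]
If $|\chi_n|\ge1/50$, then $W_2(w_n)$ has the sign of $\chi_n$ and modulus at least $s_n^{-4}$. Since $\chi$ is a decreasing function of $\varphi$, Lemma \ref{lem:inv}(a) shows that $\chi$ moves towards zero. In any case it moves by at most $2e^2s_n^{-N}\le1/100$. Therefore
\begin{equation}\label{eq:lock}
|\chi_{n+1}|\le\max\{|\chi_n|,\,3/100\}.
\end{equation}

{\it Part 2. The returns stay in $\Sigma$.} Assume that $w_0,\dots,w_n\in\Sigma$. By (\ref{eq:back}) and $s_0\notin Z$, we have $s_{n+1}\ge s_0$.

If $k<l\le n$ and $s_k,s_l\notin Z$, then $s_l\ge s_{k+1}$. Otherwise some decreasing step would cover the point $s_l$, contrary to (\ref{eq:back}). So the intervals $[s_k,s_{k+1}]$ with $s_k\notin Z$ do not overlap. Summing (\ref{eq:drift}) over them and using (\ref{eq:lock}) at the other steps, we get
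\[
|\chi_{n+1}|\le\frac3{100}+\frac{C'e^4}{s_0}\le\frac3{100}+\frac{C'}{C_0}\le\frac1{10}.
\]
Thus $w_{n+1}\in\Sigma$, and by induction all returns lie in $\Sigma$.

{\it Part 3. The alternative.} If $e\notin\E$, no $s_n$ lies in $Z$, and (\ref{eq:advance}) gives $s_n\to\infty$. At the returns $x_3^2=s_n\sin^2(\varphi_n/2)\to\infty$, so the solution is unbounded.

If $e\in\E$, choose $s_i^*>s_0$ as in (G2). Then $W_1\le-1/(11e^2)$ on $\Sigma\cap\{s=s_i^*\}$. By Lemma \ref{lem:inv}(a), the sequence $s_n$ never exceeds $s_i^*$. The solution therefore stays in the compact set $\{R\le s_i^*+1\}$.

The conditions on the initial point are open, and the flow is transversal to the half-plane. This gives the statement about neighborhoods. $\square$

\begin{rmk}\normalfont
Escape to infinity plays no essential role. With $s=1/R$, the same proof gives a field whose solution through the corresponding point $P_e$ is always bounded, and converges to $\Gamma$ if and only if $e\notin\E$.
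\end{rmk}

\subsection{Attraction and stability of an invariant set}\label{sub:circle}

\begin{thm}[An invariant circle]\label{thm:circle}
For each of the following statements there is a family $F_e$, vanishing on $\Gamma$, for which the statement is true.
\begin{itemize}
\item[(a)] If $e\notin\E$, an open set of solutions converges to $\Gamma$. If $e\in\E$, no solution outside $\Gamma$ converges to it. Thus $\Gamma$ is a weak attractor if and only if $e\notin\E$.
\item[(b)] $\Gamma$ is Lyapunov stable if and only if $e\in\E$.
\item[(c)] $\Gamma$ is asymptotically stable if and only if $e\notin\E$.
\item[(d)] All solutions are bounded if and only if $e\in\E$.
\end{itemize}
\end{thm}

\noindent{\it Proof of Theorem \ref{thm:circle}.} Let $\theta=1/e$, and realize by Lemma \ref{lem:real} the two fields $W^\pm\in\mathcal W^2$ given by
\[
W_1^\pm=-s^b(1-\cos\varphi)\pm G(s,\theta)\cos\varphi-\frac1s,\qquad W_2^\pm=-s^b\sin\varphi .
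\]

{\it Part 1. Two inequalities.} For large $s$,
\begin{equation}\label{eq:wall}
\pm G(s,\theta)\le0\quad\Longrightarrow\quad W_1^\pm(s,\varphi)\le-1/s\ \text{ for all }\varphi .
\end{equation}
This is clear when $\cos\varphi\ge0$. When $\cos\varphi<0$ it follows from $|G|\le s^{b-1}$.

Next, on the strip $|\varphi|\le s^{-b}$ we have $W_1^\pm=\pm G\cos\varphi+O(1/s)=O(s^{b-1})$. Let $h$ be either of the functions $\varphi-s^{-b}$ and $-\varphi-s^{-b}$. On the corresponding edge $h=0$,
\begin{equation}\label{eq:edge}
\nabla h\cdot W^\pm=-s^b\sin(s^{-b})+bs^{-b-1}W_1^\pm=-1+o(1).
\end{equation}

{\it Part 2. The field $W^+$.} Let $e\notin\E$. By (G1), $W_1^+\ge1/(8e^2)$ on $\{s\ge c,\ |\varphi|\le s^{-b}\}$ when $c$ is large. By (\ref{eq:edge}) and Lemma \ref{lem:inv}(b), this set is forward invariant under the return map. By (\ref{eq:step}), $s_n\to\infty$ on it. So $s\to\infty$ along an open set of solutions.

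Let $e\in\E$. By (G2), (\ref{eq:wall}) and Lemma \ref{lem:inv}(a), the sequence $s_n$ cannot cross $s_i^*$ upwards when $i$ is large. With Lemma \ref{lem:return}(a), this shows that no solution passes from $s\le s_i^*-2$ to $s\ge s_i^*+2$.

The polynomial form with $s=1/R$ now proves (a). Its negative proves (b). Indeed, after time reversal the barriers at $s_i^*$ confine solutions to arbitrarily small neighborhoods of $\Gamma$, while a solution converging to $\Gamma$ becomes a witness of instability. The polynomial form with $s=R$ proves (d). Here we start with $u>0$ in the case $e\notin\E$, so that $\rho\to\infty$ along the returns.

{\it Part 3. The field $W^-$.} Let $e\notin\E$. By (G1) and (\ref{eq:wall}), $W_1^-\le-1/s$ for all large $s$. Hence
\begin{equation}\label{eq:descent}
s_{n+1}-s_n\le-s_n^{-L-1}.
\end{equation}

Let $e\in\E$. Let $\hat s_i$ be the half-integer in $(s_i^*,s_i^*+1]$, and put
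\[
\mathcal D_i=\{s_i^*\le s\le\hat s_i,\ |\varphi|\le s^{-b}\}.
\]
For large $i$, (G2) gives $W_1^-\ge1/(10e^2)$ on the side $s=s_i^*$. On the side $s=\hat s_i$, (G3) and (\ref{eq:wall}) give $W_1^-\le-1/s$. The other two sides satisfy (\ref{eq:edge}). By Lemma \ref{lem:inv}(b), $\mathcal D_i$ is forward invariant under the return map.

The points of the half-plane $\alpha=-\pi/2$ with $(s,\varphi)\in\mathcal D_i$ and $u>0$ form a closed disc. Two half-turns map this disc continuously into itself. Brouwer's theorem gives a periodic orbit through it.

Take the negative of the polynomial form with $s=1/R$. If $e\notin\E$, then (\ref{eq:descent}), read backwards, shows that the return values of $s$ increase to infinity near $\Gamma$. With Lemma \ref{lem:return}(a), this makes $\Gamma$ asymptotically stable. If $e\in\E$, there are periodic orbits arbitrarily close to $\Gamma$. This proves (c). $\square$

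\subsection{Almost global stability of an equilibrium}\label{sub:sink}

\begin{thm}[A hyperbolic sink]\label{thm:sink}
There is a family $F_e$ such that, for every $e$, the origin is a hyperbolic sink and all solutions are bounded, and the following alternative holds.
\begin{itemize}
\item[(a)] If $e\notin\E$, the origin is almost globally stable and there is no periodic orbit.
\item[(b)] If $e\in\E$, there is a periodic orbit, and an open set of solutions does not converge to the origin.
\end{itemize}
\end{thm}

We use $W^-$, which drives solutions towards smaller $s$, and place a sink on the central circle. The two constructions must be joined without creating recurrence. For this we first make one torus transversal to the flow.

\medskip\noindent
{\it Proof of Theorem \ref{thm:sink}.}

{\it Part 1. A transversal torus.} Take the data given by Lemma \ref{lem:real} for $W^-$, with growth exponent $a$. For a large integer $S$, replace every $A_j$ by $A_j-\lambda$, where
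\[
\lambda(s)=2s^a(S/s)^{2a+N}.
\]
The new data satisfy Assumption \ref{as:growth} on $s\ge S$ with exponent $a+1$, and we choose $L$ accordingly. The threshold $S_*$ in Lemma \ref{lem:return} does not depend on $S$, so we may take $S\ge S_*$.

The replacement changes $U$ by $-J\lambda$ and $V$ by $\pi\lambda\sum p_j'$. In particular $U$ only decreases. We can therefore fix $S$ so large that, for all $e\notin\E$, inequality (\ref{eq:descent}) holds on every half-turn covered by Lemma \ref{lem:return}. With $S$ fixed, both changes are $O(s^{-N})$. So Lemma \ref{lem:inv} still applies with $W=W^-$.

At $s=S$ all the new $A_j$ are negative. By compactness there is $R_0>0$ such that $f<0$ for $S\le s\le S+R_0$ and all $\varphi,\alpha,\theta$.

{\it Part 2. The vector field.} Set $s=S+R$, and consider on $\Real^3\setminus\mathcal A$ the system
\begin{equation}\label{eq:glue}
\dot R=R^\ell f-\gamma R,\qquad\dot\varphi=R^\ell g,\qquad\dot\alpha=R^\ell-\gamma x_2 .
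\end{equation}
Here $\ell$ is a large integer and $\gamma>0$ is a small rational number. Both $f$ and $g$ are $O(s^{a+L+1})$, and $|x_2|\le\rho=O(s^{1/4})$. Choose $\ell$ first and then $\gamma$, so that $\dot\alpha>0$ on $R\ge R_0$ and, on that set,
\[
\Big|\frac{ds}{d\alpha}-f\Big|=\frac{\gamma|x_2f-R|}{R^\ell-\gamma x_2}\le s^{-2L},\qquad
\Big|\frac{d\varphi}{d\alpha}-g\Big|=\frac{\gamma|x_2g|}{R^\ell-\gamma x_2}\le s^{-2L}.
\]
Then Lemma \ref{lem:return} applies to (\ref{eq:glue}) on $R\ge R_0$.

We also require $\ell-2$ to exceed the order of all harmonics in $\varphi$ that occur in $f$ and $g$. The functions $R^k\cos k\varphi$ and $R^k\sin k\varphi$ are polynomials in $u,v$. Hence (\ref{eq:glue}) is a rational field whose denominators are positive off $\mathcal A$, including on $\Gamma$. Near $\Gamma$ it has the form
\[
\dot u=-\tfrac\gamma2u+O(R),\qquad\dot v=-\tfrac\gamma2v+O(R),\qquad\dot\alpha=-\gamma\rho\sin\alpha+O(R),
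\]
where now $R\to0$. Thus $\Gamma$ is invariant and carries exactly two equilibria. The point $(1,0,0)$ is a hyperbolic sink, and $(-1,0,0)$ is a hyperbolic saddle. All other points of $\Gamma$ converge to the sink.

Clear the denominators, multiply by $\rho^2$, and set $\theta=1/e$. After scaling, this gives a family that vanishes on $\mathcal A$ and has the oriented orbits of (\ref{eq:glue}) elsewhere. A translation moves the sink to the origin.

{\it Part 3. The alternative.} By (G3), (\ref{eq:wall}) and Lemma \ref{lem:inv}(a), the returns cannot cross large half-integer values of $s$ upwards. So all solutions are bounded.

Let $e\notin\E$. A solution of (\ref{eq:glue}) remaining in $R\ge R_0$ would complete infinitely many half-turns, which contradicts (\ref{eq:descent}). Every solution therefore enters $R\le R_0$. There $\dot R\le-\gamma R$, so its limit set lies in $\Gamma$.

If the limit set contains a point other than the saddle, it meets the open basin of the sink, and the solution converges to the sink. Otherwise the solution lies on the two-dimensional stable manifold of the saddle. This manifold and the axis have measure zero. Every solution converges to an equilibrium, so there is no periodic orbit.

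Let $e\in\E$. For large $i$ the sets $\mathcal D_i$ are forward invariant, exactly as in Part 3 of the previous proof. They give a periodic orbit and an open set of solutions that stay away from $\Gamma$. $\square$

\section{Examples}\label{sec:ex}

\subsection{Tests based on certificates}

Call a test for a property \emph{effective} if the inputs that pass it can be listed by an algorithm. Call it \emph{sound} if all of these inputs have the property. Suppose, for example, that a test asks for polynomial or semialgebraic functions satisfying finitely many algebraic inequalities. For each bound on the degrees and on the number of pieces, their existence is decidable \cite{Tarski}. Running through all bounds shows that the test is effective.

\begin{cor}
Consider systems (\ref{eq:sys}) of a suitable fixed degree and any one of the following properties: a given solution is unbounded; $\Gamma$ is a weak attractor; $\Gamma$ is asymptotically stable; the origin is almost globally stable; there is no periodic orbit. Every sound effective test fails on infinitely many inputs that have the property.
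\end{cor}

\noindent{\it Proof.} Take $\E$ undecidable. Each property is equivalent to $e\notin\E$ along a computable sequence of inputs. If the test missed only finitely many of them, the complement of $\E$ would be recursively enumerable. $\square$

\subsection{Statements of arithmetic as three-dimensional flows}

Let $\E$ be the set of all positive integers if Goldbach's conjecture is false, and the empty set otherwise. A search for a counterexample shows that $\E$ is recursively enumerable. Theorem \ref{thm:sink} then gives three polynomial equations with integer coefficients that have no periodic orbit, and are almost globally stable, exactly when the conjecture is true. The same applies to any statement whose counterexamples can be recognized by a finite computation.

\section{Conclusions}\label{sec:concl}

Boundedness of a given solution, weak attraction and stability of an invariant circle, almost global stability of an equilibrium, and existence of a periodic orbit are all undecidable for polynomial systems of bounded degree in $\Real^3$. Effective sufficient conditions of Lyapunov type for weak attraction of invariant sets, or for almost global stability, will therefore always miss some cases, however far they are refined.

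The results have limitations. The degrees are large, and we have not estimated them. The fields we construct have a line of equilibria, and the tori on which the computation takes place accumulate on a curve rather than on a point. For these reasons the method does not settle local stability, weak attraction or global asymptotic stability of a single equilibrium in $\Real^3$. Nor does it apply in the plane, the setting of Arnold's question on limit cycles.

\section{Appendix. Integers stored by repeated squaring}

{\it Proof of Lemma \ref{lem:arith}.} Write $\sigma_j=M_j+\delta_j$, where $M_j$ is an integer and $|\delta_j|\le1/2$. Since $\sigma_{j+1}=\sigma_j^2$,
\[
2\sigma_j\delta_j=\sigma_j^2-M_j^2+\delta_j^2=M_{j+1}-M_j^2+\delta_{j+1}+\delta_j^2 .
\]
Also $\sin\pi\sigma_j=(-1)^{M_j}(\pi\delta_j+O(|\delta_j|^3))$. For $0\le j\le m$ we therefore have
\begin{equation}\label{eq:digit}
\xi_j=n_j+O\big(|\delta_{j+1}|+\delta_j^2+\sigma_j|\delta_j|^3\big),\qquad n_j:=(-1)^{M_j}(M_{j+1}-M_j^2)\in\Int .
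\end{equation}

(a) Suppose that $Q(s)\le1/2$, and put $\beta=s^{1/(2d)}$. Then $|\xi_j|\le\beta$ for all $j\le m+1$. The inequality $|\sin\pi\delta_j|\ge2|\delta_j|$ gives $|\delta_j|\le\beta/\sigma_j$. Since $\sigma_j\ge s$ and $\sigma_{j+1}\ge s^2$, formula (\ref{eq:digit}) yields
\[
\xi_j-n_j=O(\beta^3s^{-2})=O(s^{-1/2}).
\]
Consequently
\[
D(\xi_0,\dots,\xi_m)-D(n_0,\dots,n_m)=O(\beta^{d+2}s^{-2})=O(s^{-1/2}).
\]
As $|D(\xi_0,\dots,\xi_m)|\le1/\sqrt2$, the integer $D(n_0,\dots,n_m)$ vanishes when $s$ is large. Thus $n_0\in\E$ and $|\xi_0-n_0|\le1/100$.

(b) Let $D(n_0,\dots,n_m)=0$ with $n_0=e$. Take a large integer $M_0$ and define
\[
M_{j+1}=M_j^2+(-1)^{M_j}n_j\quad(0\le j\le m),\qquad s=M_{m+1}^{1/2^{m+1}} .
\]
Then $\sigma_{m+1}=M_{m+1}$, so $\xi_{m+1}=0$. By downward induction on $j$,
\[
\sigma_j=\sqrt{M_j^2+O(1)}=M_j+O(1/M_j)\qquad\text{as }M_0\to\infty .
\]
So $M_j$ is indeed the integer nearest to $\sigma_j$, and $\delta_j=O(1/\sigma_j)$. Formula (\ref{eq:digit}) gives $\xi_j\to n_j$ for $j\le m$. Since also $s\to\infty$, we obtain $Q(s)\to0$ and $\xi_0(s)\to e$. $\square$

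\end{document}
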